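# String order and superfluidity in Bose-Hubbard ladders: a no-go theorem and an exactly solvable Haldane superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Haldane superfluid (HSF), in which string order coexists with superfluidity, was proposed for the extended Bose-Hubbard ladder from Monte Carlo data. A later tensor network study found no such phase along one line of couplings and suggested that the two orders are incompatible in general. We examine this suggestion rigorously. For all repulsive couplings and with no occupation cutoff, we prove that a pure phase with string order has neither macroscopic single-particle phase coherence nor stiffness against a π twist. We also show that its condensate fraction decays essentially as fast as the string correlator approaches its limit. Algebraic decay of the one-body correlator alone, however, is compatible with Haldane order. We construct an exactly solvable ladder with string order, edge modes, a doubly degenerate entanglement spectrum, and one-body correlations decaying as $r^{-\eta}$ for any $0<\eta<1$. It attains the exponent in our bound.

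*Introduction.* Symmetry-protected topological phases are identified by nonlocal order, edge modes and entanglement degeneracies. A basic bosonic example is the Haldane insulator of the extended Bose-Hubbard (BH) chain [1], which has the hidden order of spin-1 chains [2].

Whether this order can survive in a superfluid has been disputed. Lv and Wang [3] reported an HSF in two coupled BH chains. Watanabe *et al.* [4] revisited the couplings $V/U=0.75$, $U_{ab}/U=0.04$ with infinite matrix product states, and found that the string order ends where superfluid correlations begin. They left other couplings open and speculated that superfluidity and Haldane order are incompatible.

Existing general results do not decide the question. Levin proved that order and disorder parameters exclude each other in gapped chains [5], and Yi and Wang treated gapped and nearly gapped disordered ensembles [6]. Both use a gap assumption. String order is known to occur in gapless systems [7,8], but there the symmetry in the string acts only on gapped degrees of freedom. An HSF requires slowly decaying correlations of the very boson whose parity the string measures.

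In this Letter we give two results. The first is a no-go theorem for the BH ladder at all repulsive couplings. The second is a local Hamiltonian whose ground state is an HSF by the correlation-function criteria of Ref. [4]. The incompatibility therefore holds for a phase-coherent superfluid, but fails in general if superfluidity means only a power law. Proofs are in the Supplemental Materials.

*Model and Methods.* We study

$$
H=\sum_{x,\alpha}\Big[-J(\alpha_x^\dagger\alpha_{x+1}+\mathrm{H.c.})+\frac U2 n^\alpha_x(n^\alpha_x-1)+Vn^\alpha_xn^\alpha_{x+1}\Big]+U_{ab}\sum_x n^a_xn^b_x \tag{1}
$$

on the infinite ladder. Here $\alpha\in\{a,b\}$, $J,U>0$ and $V,U_{ab}\ge0$, and occupations are unbounded.

A ground state is a translation-invariant state that minimizes the energy per rung at given positive fillings. We call it a *pure phase* if its occupation numbers are ergodic under translations. This includes clustering states, and density waves averaged over their period. It excludes macroscopic mixtures of different phases.

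We fix a leg $\alpha$, drop its index, and write $\delta n_x=n_x-1$. Throughout, $I$ is an interval of $\ell$ rungs, and $C$ denotes constants independent of $\ell$ and $r$.

*a. Haldane order.* Define signs by $\tau_{x+1}=\tau_x(-1)^{\delta n_x}$. Put $\sigma_x=\tau_x\delta n_x$ and $\sigma_I=\ell^{-1}\sum_{x\in I}\sigma_x$. The string correlator is

$$
C_{STG}(r)=\Big\langle\delta n_0\,e^{i\pi\sum_{0\le x<r}\delta n_x}\,\delta n_r\Big\rangle=\langle\sigma_0\sigma_r\rangle .
$$

We define

$$
m^2=\lim_{\ell\to\infty}\langle\sigma_I^2\rangle,\qquad \varepsilon(\ell)=\frac1{\ell^2}\sum_{x,y\in I}\big[C_{STG}(|x-y|)-m^2\big]. \tag{2}
$$

The limit always exists, so $\varepsilon(\ell)\to0$. It equals $\lim_r C_{STG}(r)$ whenever the latter exists. String order means $m>0$. The density wave correlator is $C_{DW}(r)=(-1)^r\langle\delta n_0\delta n_r\rangle$.

*b. Superfluidity.* We use three measures.

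The first is the one-body correlator $C_{SF}(r)=\langle\alpha_0^\dagger\alpha_r\rangle$. Its block average is the condensate fraction, up to a factor of the filling:

$$
f(\ell)=\langle B^\dagger B\rangle,\qquad B=\ell^{-1}\sum_{x\in I}\alpha_x .
$$

The second is the phase coherence across $I$,

$$
\mathcal C(\ell)=\sup_X\frac{2|\langle X\rangle|}{\langle X^\dagger X\rangle^{1/2}+\langle XX^\dagger\rangle^{1/2}} . \tag{3}
$$

Here $X$ runs over local operators, bounded or polynomial in the bosons, that act trivially on $I$ and flip the parity of the number of $\alpha$ bosons to its right. An example is the interference amplitude $X=B_-^\dagger B_+$ between the two blocks of length $\ell$ adjacent to $I$. In a Luttinger liquid with $C_{SF}\sim r^{-\eta}$ and $\eta<1$, both $\langle X\rangle$ and $\langle X^\dagger X\rangle^{1/2}$ scale as $\ell^{-\eta}$ [9]. Hence $\mathcal C$ stays bounded away from zero.

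The third is an infinite-chain form of the helicity modulus [10]. Let $I=\{1,\dots,\ell\}$, and let $H_\pi$ be $H$ with the sign of the $\alpha$ hopping reversed on the bond $(0,1)$. Set

$$
\Upsilon(\ell)=\ell\,\inf\Big[\sum_i\langle K_i^\dagger H_\pi K_i\rangle-\langle H\rangle\Big]. \tag{4}
$$

The infimum is over number-conserving operations in $I$, with $\sum_iK_i^\dagger K_i=1$. Only terms touching $I$ contribute. Thus $\Upsilon/\ell$ is the energy needed to absorb a π twist within $\ell$ rungs. We call the state stiff if $\Upsilon$ does not fall to zero or below as $\ell\to\infty$.

*Results.* For the BH ladder we obtain the following.

**Theorem 1.** *In every pure phase of (1) with string order on leg $\alpha$, the following hold on that leg.*

*(i) Phase coherence vanishes:* $\ \mathcal C(\ell)\le 2\sqrt{\varepsilon(\ell)}/m\to0$.

*(ii) The state is not stiff:* $\ \Upsilon(\ell)\le C\big(\sqrt{\varepsilon(\ell)}+\ell^{-1}\big)\to0$.

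*(iii) If $\varepsilon(\ell)=O(\ell^{-\gamma})$ with $0<\gamma\le1$, then $f(\ell)=O(\ell^{-\gamma+\delta})$ for every $\delta>0$.*

Parts (i) and (ii) assume no gap, field theory or rate of convergence. In particular, a leg with Luttinger-liquid scaling of its boson field has $m=0$, at any couplings and filling.

Part (iii) connects the two correlators computed in Ref. [4]. If $C_{SF}(r)\ge cr^{-\eta}$ at large $r$, with $c>0$ and $\eta<1$, then necessarily $\gamma\le\eta$. String order with summable corrections has $\gamma=1$ and excludes every such power law. For $\eta\le1/4$, the string correlator could approach its limit no faster than about $r^{-1/4}$.

This remaining possibility is realized by a local Hamiltonian.

**Theorem 2.** *For each $0<\eta<1$ there is a translation-invariant Hamiltonian $H_\eta$ on the two-leg ladder, with at most two bosons per site and terms on at most three adjacent rungs. It conserves $N^a$ and $N^b$, is symmetric under exchange of the legs, and has these properties.*

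*(i) With the open boundary conditions of Sec. B1, it has exactly four ground states for $L\ge3$ rungs. One of them, $\Psi_{00}$, has unit filling and an entanglement spectrum that is doubly degenerate at every cut.*

*(ii) As $L\to\infty$, the bulk of $\Psi_{00}$ converges to a translation-invariant clustering state at unit filling. On both legs,*

$$
C_{STG}(r)\to m^2>0,\qquad C_{DW}(r)\to0,\qquad C_{SF}(r)\asymp r^{-\eta}.
$$

*(iii) In this state $\varepsilon(\ell)=O(\ell^{-\eta})$.*

Here $\asymp$ means bounded above and below by positive constant multiples. The power law implies that $H_\eta$ is gapless above its four ground states [11].

The state is a valence-bond solid [12] interrupted by neutral superfluid droplets. Hidden order passes through the droplets, while one-body coherence lives inside them. Each droplet is a superposition of lattice walks, as in the Motzkin chain [13], where string order was previously found in a gapped regime [14]. We tune the droplets to the first-order unbinding point of a Poland–Scheraga model [15], so that their lengths have a power-law tail with finite mean.

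The proofs of Theorem 1(i) and (iii) use only ergodicity and finite moments, so they apply to this state as well. Theorem 2(iii) then shows that the exponent in Theorem 1(iii) is optimal for such states.

*Conclusion.* We have excluded a phase-coherent or stiff HSF from the BH ladder at all repulsive couplings, extending the numerical conclusion of Ref. [4]. We have also shown that algebraic one-body correlations can coexist with string order, edge modes and entanglement degeneracy.

These results have three limits. Theorem 1 does not exclude superfluids of pairs, which are insensitive to a π twist. For the particular Hamiltonian (1), it does not exclude a power law without phase coherence and with the slow convergence required by (iii); Theorem 2 shows that locality and the $U(1)$ and leg symmetries cannot suffice to do so. Finally, $H_\eta$ is fine-tuned, and we make no claim that its behavior is stable under perturbations.

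## Supplemental Materials

### A. String order excludes phase coherence

#### 1. Occupation numbers

We first show that all moments of $n_x$ are finite. The minimal energy density is convex in the fillings. A ground state therefore minimizes the density of $H-\mu_aN^a-\mu_bN^b$ among translation-invariant states, for some chemical potentials.

Put $t_k=\langle n_x\mathbf 1(n_x\ge k)\rangle$. Consider the operation that empties site $x$ if $n_x\ge k$, with Kraus operators $\mathbf 1(n_x<k)$ and $|0\rangle\langle j|$ for $j\ge k$. Apply it on every even rung of one leg, and average over translations. Each term of $H$ meets at most one modified site, so the energy change per modified site is nonnegative.

The on-site energy decreases by at least $[U(k-1)/2-\mu]t_k$. The $V$ and $U_{ab}$ terms do not increase. The hopping energy increases by at most

$$
2J\sum_{y=x\pm1}|\langle\alpha_y^\dagger\alpha_x\mathbf 1(n_x\ge k)\rangle|\le2J\sum_{y=x\pm1}\langle n_y\mathbf 1(n_x\ge k-1)\rangle^{1/2}\,t_k^{1/2}.
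$$

For any event $E$ we have $n_y\mathbf 1_E\le(n_y-j)_++j\mathbf 1_E$. Since $n_y$ and $n_x$ have the same distribution, this gives $\langle n_y\mathbf 1(n_x\ge j)\rangle\le t_j$. Therefore

$$
[U(k-1)/2-\mu]\,t_k\le4J\sqrt{t_{k-1}t_k}.
$$

So $t_k$ decays faster than any exponential.

#### 2. Self-averaging of the string

The occupation numbers commute, so we treat them as random variables. Take $\tau_0$ to be an independent fair sign. Then $(n_x,\tau_x)$ is stationary.

By the ergodic theorem, $\sigma_I$ converges in mean square to a translation-invariant variable $M$. Its modulus does not depend on $\tau_0$, so it is constant in a pure phase. Hence $|M|=m$. Stationarity gives $\langle\sigma_xM\rangle=\langle M^2\rangle$, and therefore

$$
\langle(\sigma_I-M)^2\rangle=\varepsilon(\ell). \tag{5}
$$

#### 3. Phase coherence

We use the anticommutation of order and disorder operators, as in Ref. [5], with (5) in place of a gap.

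Let $X$ be as in (3). Choose an interval $I'$ of length $\ell'$ to the right of both $I$ and the support of $X$. Set $S=\operatorname{sgn}(\sigma_I\sigma_{I'})$. This is the parity of the rungs between $I$ and $I'$, multiplied by a function of the occupations in $I\cup I'$. Thus $XS=-SX$, and

$$
2|\langle X\rangle|=|\langle X(1-S)+(1-S)X\rangle|\le\langle(1-S)^2\rangle^{1/2}\big(\langle X^\dagger X\rangle^{1/2}+\langle XX^\dagger\rangle^{1/2}\big).
$$

If $S\ne1$, then $\sigma_I$ or $\sigma_{I'}$ differs from $M$ by at least $m$. By (5),

$$
\langle(1-S)^2\rangle\le4[\varepsilon(\ell)+\varepsilon(\ell')]/m^2 .
$$

Letting $\ell'\to\infty$ proves Theorem 1(i).

#### 4. Stiffness

The trial operation refines the construction of Horsch and von der Linden [16]. It multiplies by the sign of the order parameter where that is well defined, and twists smoothly otherwise.

Fix $\tau_1=1$. Let $\vartheta=\pi\sigma_I/m$ for $|\sigma_I|<m/2$, and $\vartheta=(\pi/2)\operatorname{sgn}\sigma_I$ otherwise. Take

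$$
K_0=\sin\vartheta,\qquad K_\pm=\frac{W^{\pm1}\cos\vartheta}{\sqrt2},\qquad W=\exp\Big[i\pi\sum_{x\in I}\Big(1-\frac{x}{\ell+1}\Big)n_x\Big].
$$

These operators are diagonal and depend only on leg $\alpha$, so only the hopping energy of that leg changes.

Consider a hop $n\to n'$ across a bond $(x,x+1)$ with $0\le x\le\ell$. Here $n$ is the configuration of rungs $0,\dots,\ell+1$. The quantity $\nu=2+n_x+n_{x+1}$ is unchanged by the hop. There are two cases.

- For $x\ge1$, the hop changes $\sigma_I$ by at most $2\nu/\ell$. Put $\vartheta'=\vartheta(n')$.
- For $x=0$, it sends $\sigma_I$ to within $2\nu/\ell$ of $-\sigma_I$. Put $\vartheta'=-\vartheta(n')$.

Including the sign in $H_\pi$, the hopping matrix element is multiplied in both cases by

$$
\Gamma=\sin\vartheta\sin\vartheta'+\cos\vartheta\cos\vartheta'\cos\frac{\pi}{\ell+1}.
$$

It follows that $0\le1-\Gamma\le C\nu^2/\ell^2$. Moreover, $\Gamma=1$ unless $n$ or $n'$ belongs to

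$$
E_x=\{|\sigma_I|<m/2\}\cup\{2\nu\ge m\ell\}.
$$

By (5) and Sec. A1, $P(E_x)\le4\varepsilon(\ell)/m^2+C/\ell^2$.

The hopping amplitude is at most $J\nu$. The corresponding density matrix element is at most $\sqrt{P(n)P(n')}$ in modulus. For each direction of hopping the map $n\mapsto n'$ is injective. By the Cauchy–Schwarz inequality, the energy change on one bond is at most

$$
C\ell^{-2}\langle\nu^6\rangle^{1/2}P(E_x)^{1/2}.
$$

Summing over the $\ell+1$ bonds proves Theorem 1(ii).

#### 5. Condensate fraction

We may assume $0<\delta<\gamma$. Divide an interval of length $k\ell$ into $k$ blocks, with operators $B_i$ and mean occupations $\bar n_i$. Note that $B_i^\dagger B_i\le\bar n_i$ and $[B_i,B_i^\dagger]=1/\ell$.

For $|i-j|\ge2$ put $X=B_i^\dagger B_j$. Then $X^\dagger X\le(\bar n_i+1)B_j^\dagger B_j$. Splitting at $\bar n_i=\ell^\delta$ and using Sec. A1 gives

$$
\langle X^\dagger X\rangle,\ \langle XX^\dagger\rangle\le2\ell^\delta f(\ell)+C\ell^{-2}.
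$$

A full block lies between $i$ and $j$, so part (i) applies:

$$
|\langle X\rangle|\le\frac{2\sqrt{\varepsilon(\ell)}}m\big[2\ell^\delta f(\ell)+C\ell^{-2}\big]^{1/2}\le\frac{f(\ell)}k+\frac{2k\ell^\delta\varepsilon(\ell)}{m^2}+\frac C\ell .
$$

There are at most $3k$ pairs with $|i-j|\le1$, and each has $|\langle B_i^\dagger B_j\rangle|\le f(\ell)$. With $\beta=\gamma-\delta<1$ we obtain

$$
f(k\ell)\le\frac4kf(\ell)+C_k\,\ell^{-\beta}.
$$

Fix $k$ so large that $4/k\le k^{-\beta}/2$. Induction gives $f(k^j)=O(k^{-j\beta})$.

A general interval splits into fewer than $k$ blocks of each length $k^j\le\ell$. The triangle inequality then gives

$$
\ell\sqrt{f(\ell)}\le k\sum_{k^j\le\ell}k^j\sqrt{f(k^j)}=O(\ell^{1-\beta/2}).
$$

This proves Theorem 1(iii). ∎

### B. An exactly solvable Haldane superfluid

#### 1. Hamiltonian

Label a rung by $(\delta n^a,\delta n^b)$. We split the nine states into *Haldane letters*

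$$
\mathcal A:\quad 0=(0,0),\quad{\uparrow}=(1,-1),\quad{\downarrow}=(-1,1),
$$

and *droplet letters*

$$
\mathcal B:\quad u=(1,0),\quad v=(0,1),\quad w=(1,1),\quad\bar u=-u,\quad\bar v=-v,\quad\bar w=-w .
$$

We call $u,v,w$ rising and the other three falling. A *droplet* is a maximal run of $\mathcal B$ letters.

Read a $\mathcal B$ word as a walk starting at the origin. Its *type* consists of its endpoint and the minima of its two coordinates, starting point included. We write $\sim$ for equality of types. Replacing a subword by one of the same type preserves the type of the whole word. An *excursion* is a word with the type of the empty word $\emptyset$, that is, a closed walk in the nonnegative quadrant. One checks that

$$
\begin{gathered}
u\sim w\bar v,\quad v\sim w\bar u,\quad w\sim uv,\quad\bar u\sim v\bar w,\quad\bar v\sim u\bar w,\quad\bar w\sim\bar u\bar v,\\
u\bar u\sim v\bar v\sim w\bar w\sim\emptyset,\qquad u\bar v\sim\bar vu,\qquad v\bar u\sim\bar uv .
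\end{gathered}\tag{6}
$$

A two-letter word is *contractible* if it has the type of a word of length 0 or 1.

Set $\kappa=-\cos[\pi/(1+\eta)]\in(0,1)$. Give the droplet letters the probabilities

$$
p(w)=p(\bar w)=\frac{\kappa}{4-2\kappa},\qquad p(u)=p(\bar u)=p(v)=p(\bar v)=\frac{1-\kappa}{4-2\kappa}.
$$

This walk is centered and strongly aperiodic, and its coordinates have correlation coefficient $\kappa$. Let $e_\ell$ be the probability that its first $\ell$ steps form an excursion, with $e_0=1$.

For such a walk, the local limit theorem of Denisov and Wachtel (Theorem 6 and Example 2 of Ref. [17]) states that $e_\ell$ is asymptotic to a constant times $\ell^{-1-\pi/\arccos(-\kappa)}$. The constant is positive because the walk and its reverse can both move arbitrarily deep into the quadrant. Thus

$$
e_\ell\asymp\ell^{-2-\eta}\qquad(\ell\ge2). \tag{7}
$$

Put $z=1/\sum_{\ell\ge0}e_\ell$, and set $p(h)=z/2$ for each $h\in\mathcal A$. Extend $p$ multiplicatively to words.

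Write a state as $\Psi=\sum_s\sqrt{p(s)}\,\Phi(s)|s\rangle$. We impose the following relations on $\Phi$ at every position, with all other letters held fixed. Below, $h$ is any Haldane letter.

- **R1.** $\Phi(\xi)=\Phi(\xi')$ for $\mathcal B$ words $\xi\sim\xi'$ of the same length, 2 or 3.
- **R2.** $\Phi(\xi h)=\Phi(\xi'0^{2-|\xi'|}h)$ if $\xi$ is contractible, $\xi\sim\xi'$ and $|\xi'|\le1$.
- **R3.** $\Phi(hd)=0$ for $d$ falling, and $\Phi(dh)=0$ for $d$ rising.
- **R4.** $\Phi({\uparrow\uparrow})=\Phi({\downarrow\downarrow})=0$, $\ \Phi(h0)=\Phi(0h)$, and $\Phi({\uparrow\downarrow})+\Phi({\downarrow\uparrow})=\Phi(00)$.

A relation $\sum_\xi c_\xi\Phi(\xi)=0$ says that $\Psi$ is annihilated by $|\chi\rangle\langle\chi|$, where $|\chi\rangle=\sum_\xi c_\xi\,p(\xi)^{-1/2}|\xi\rangle$. We define

$$
H_\eta=\sum_x\sum_\chi|\chi\rangle\langle\chi|_x\ge0 .
$$

Each $\chi$ has definite $N^a$ and $N^b$. Exchanging the legs permutes the relations, so $H_\eta$ has the stated symmetries.

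On an open ladder we keep the terms contained in rungs $1,\dots,L$, except for the R2 terms starting on rung 1. We also add a positive potential on the $\mathcal B$ letters of rungs 1 and $L$.

#### 2. Ground states and edge modes

Let $A^\uparrow=|0\rangle\langle1|$ and $A^\downarrow=|1\rangle\langle0|$ act on a hidden bit. Let $A^s=1$ for every other letter. For $i,j\in\{0,1\}$, define

$$
\Phi_{ij}(s)=\langle i|A^{s_1}\cdots A^{s_L}|j\rangle
$$

if $s_1,s_L\in\mathcal A$ and every droplet is an excursion. Otherwise set $\Phi_{ij}(s)=0$.

These four functions are linearly independent. They satisfy R1 and R2 because types are preserved. They satisfy R3 because an excursion cannot begin with a falling letter or end with a rising one. They satisfy R4 because $(A^\uparrow)^2=(A^\downarrow)^2=0$ and $\{A^\uparrow,A^\downarrow\}=1$. So the states $\Psi_{ij}$ have zero energy. They differ by their edge bits, and $\Psi_{00}$ has $N^a=N^b=L$.

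Conversely, let $\Phi$ have zero energy. Take a word with $s_1,s_L\in\mathcal A$ that contains a droplet. We show that its amplitude either vanishes or equals that of a word with fewer $\mathcal B$ letters.

If the droplet has no falling letter, the amplitude vanishes by R3. Otherwise take its first falling letter. By (6), it either commutes with the rising letter before it or forms a contractible pair with it. Move it to the left using R1. If it reaches the start of the droplet, the amplitude vanishes by R3. If not, we have produced a contractible pair $\xi$.

This pair can be moved past any following droplet letter $d$ using R1:

- If $\xi\sim\emptyset$, use $\xi d\sim d\xi$.
- If $\xi\sim d'$ for a letter $d'$, use $\xi d\sim d'\hat d$. Here $\hat d$ is the contractible pair of type $d$ listed in (6).

Once a contractible pair reaches the end of the droplet, R2 reduces the number of $\mathcal B$ letters.

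Hence $\Phi$ is determined by its values on $\mathcal A$ words. On these, R4 moves zeros to the right and gives $\Phi({\uparrow\downarrow\uparrow})=\Phi({\uparrow}00)$ and $\Phi({\downarrow\uparrow\downarrow})=\Phi({\downarrow}00)$. Every value is therefore determined by those on the four words

$$
0^L,\qquad{\uparrow}0^{L-1},\qquad{\downarrow}0^{L-1},\qquad{\uparrow\downarrow}0^{L-2}.
$$

The ground space has dimension exactly four.

#### 3. Entanglement spectrum

Cut $\Psi_{00}$ at any bond. The *pattern* of a half-configuration is obtained by replacing each Haldane letter with a placeholder. Each half contains at least one placeholder.

Fix the hidden bit $g$ at the cut. A pattern with $k$ placeholders then has $2^{k-1}$ fillings consistent with $g$ and with the boundary bit. All have the same weight, and the fillings for $g=0$ and $g=1$ are disjoint.

Map each left pattern to the normalized uniform superposition of its fillings. This defines isometries $\mathcal L_0,\mathcal L_1$ with orthogonal ranges. Define $\mathcal R_0,\mathcal R_1$ in the same way on the right. Then

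$$
\Psi_{00}=(\mathcal L_0\otimes\mathcal R_0+\mathcal L_1\otimes\mathcal R_1)\,\phi
$$

for a single vector $\phi$ on patterns. Every Schmidt coefficient therefore has even multiplicity. This completes Theorem 2(i).

#### 4. The infinite ladder

Call a word *allowed* if $\Phi_{00}=1$ on it. After its first letter, an allowed word consists of blocks, each a possibly empty excursion followed by a Haldane letter. That letter either keeps or flips the hidden bit, with weight $z/2$ in each case.

Thus $|\Psi_{00}|^2$ describes independent blocks, conditioned on the total length and the final bit. The block lengths satisfy

$$
P(T=\ell+1)=ze_\ell,
$$

and the hidden bits after successive Haldane letters are independent and fair. By (7), the mean block length $\bar T$ is finite. Also $P(T=1)>0$. The renewal theorem shows that the bulk distribution converges to the stationary renewal process, which is mixing.

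For words $\xi,\xi'$ on a finite window,

$$
\big\langle\,|\xi'\rangle\langle\xi|\,\big\rangle=\sqrt{p(\xi')/p(\xi)}\;P\big(s\text{ shows }\xi\text{ and }s'\text{ is allowed}\big), \tag{8}
$$

where $s'$ is $s$ with $\xi$ replaced by $\xi'$. This event depends only on the letters out to the nearest arrows on either side of the window. All local expectations therefore converge.

For two distant windows, an arrow lies between them with probability tending to one. The condition in (8) then splits into one condition for each window, and mixing gives clustering.

The limit is symmetric under exchange of the legs, so it suffices to treat leg $a$. Droplets are neutral and the two arrows are equally frequent, so $\langle\delta n\rangle=0$. Clustering then gives $C_{DW}(r)\to0$.

The probability that $r$ given consecutive rungs all carry droplet letters is

$$
q(r)=\frac z{\bar T}\sum_{\ell\ge r}(\ell-r+1)\,e_\ell\asymp r^{-\eta}. \tag{9}
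$$

#### 5. Superfluid correlation

By (8), $C_{SF}(r)$ is a sum of nonnegative terms. Up to factors bounded above and below, it is the probability that moving an $a$ boson from rung $r$ to rung 0 produces an allowed configuration.

*Upper bound.* In an allowed configuration, the cumulative total charge $\sum_{y\le x}(\delta n^a_y+\delta n^b_y)$ is nonnegative, and it vanishes at every Haldane letter. The move raises it by one for $0\le x<r$. Hence rungs $1,\dots,r-1$ must carry droplet letters, and $C_{SF}(r)\le Cq(r-1)$.

*Lower bound.* Suppose that rungs $0,\dots,r$ lie in one droplet, with $s_0=v$ and $s_r=\bar v$. The move changes these letters to $w$ and $\bar w$ and shifts the walk between them by $(1,0)$. The result is again an excursion.

For $r\ge3$, such droplets of length $\ell$ can be made from any excursion of length $\ell-4$. We insert the pair $v\bar v$ at rungs $(0,1)$ and at rungs $(r-1,r)$. There are $\ell-r$ placements of the droplet, so for some $c>0$,

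$$
C_{SF}(r)\ge c\sum_{\ell>r}(\ell-r)\,p(v)^4e_{\ell-4}\asymp r^{-\eta}.
$$

Together with (9), this gives $C_{SF}(r)\asymp r^{-\eta}$.

#### 6. String order

The cumulative charge of leg $a$ is the hidden bit $g$ plus the first coordinate of the current droplet walk. Taking $\tau$ to be its parity gives:

- $\sigma_x=1$ on either arrow;
- $\sigma_x=0$ on the letter 0;
- $\sigma_x=(-1)^g\zeta_x$ inside a droplet, where $|\zeta_x|\le1$ depends only on that droplet.

Now average over the independent fair bits. Two distinct Haldane letters contribute $1/4$. A Haldane letter and a droplet letter contribute zero, as do letters in different droplets. Hence, for $r\ge1$,

$$
C_{STG}(r)=\tfrac14P(s_0,s_r\in\mathcal A)+O(q(r))\longrightarrow\frac1{4\bar T^2}. \tag{10}
$$

So $m=1/(2\bar T)>0$, which completes Theorem 2(ii).

Let $N$ be the number of Haldane letters in $I=\{1,\dots,\ell\}$. Equations (9) and (10) give

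$$
\varepsilon(\ell)=\frac{\operatorname{Var}N}{4\ell^2}+O(\ell^{-\eta}).
$$

Let $D\ge1$ be the position of the first Haldane letter, and let $T_1,T_2,\dots$ be the subsequent spacings. Then $N\le\ell$ is the first $k\ge0$ with $D+T_1+\dots+T_k>\ell$. Capping all these variables at $\ell+1$ does not change $N$. By (7) and (9), the capped variables obey

$$
\langle D^2\rangle=O(\ell^{2-\eta}),\qquad\langle T_j^2\rangle=O(\ell^{1-\eta}),\qquad\bar T-\langle T_j\rangle=O(\ell^{-\eta}).
$$

Wald's second identity shows that $\sum_{j\le N}(T_j-\langle T_j\rangle)$ has second moment $O(\ell^{2-\eta})$. Moreover, $\sum_{j\le N}T_j$ differs from $\ell$ by at most $D+\max_{j\le\ell}T_j$, whose second moment has the same bound. Therefore

$$
\langle(\bar TN-\ell)^2\rangle=O(\ell^{2-\eta}),
$$

and $\varepsilon(\ell)=O(\ell^{-\eta})$. This proves Theorem 2(iii). ∎

## References

[1] E. G. Dalla Torre, E. Berg, and E. Altman, Phys. Rev. Lett. **97**, 260401 (2006).

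[2] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989); T. Kennedy and H. Tasaki, Phys. Rev. B **45**, 304 (1992).

[3] J.-P. Lv and Z. D. Wang, arXiv:1505.06958.

[4] Y. Watanabe, R. W. Chhajlany, M. Lewenstein, T. Graß, and U. Bhattacharya, arXiv:2505.00106.

[5] M. Levin, arXiv:1903.09028.

[6] J. Yi and C. Wang, arXiv:2605.28949.

[7] T. Scaffidi, D. E. Parker, and R. Vasseur, Phys. Rev. X **7**, 041048 (2017); R. Verresen, R. Thorngren, N. G. Jones, and F. Pollmann, Phys. Rev. X **11**, 041059 (2021).

[8] S. Mondal *et al.*, arXiv:2309.04205; H. Korbmacher *et al.*, arXiv:2407.15710.

[9] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[10] M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[11] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[12] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

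[13] S. Bravyi, L. Caha, R. Movassagh, D. Nagaj, and P. W. Shor, Phys. Rev. Lett. **109**, 207202 (2012).

[14] L. Barbiero, L. Dell'Anna, A. Trombettoni, and V. E. Korepin, Phys. Rev. B **96**, 180404 (2017).

[15] D. Poland and H. A. Scheraga, J. Chem. Phys. **45**, 1456 (1966); M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[16] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[17] D. Denisov and V. Wachtel, Ann. Probab. **43**, 992 (2015).
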